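\documentclass{article}
\usepackage{amsmath,amssymb}
\def\a{\alpha}
\def\da{{\dot\alpha}}
\def\t{\theta}
\def\bt{{\bar\theta}}
\def\e{\epsilon}
\def\Db{{\bar D}}
\def\G{\Gamma}
\def\F{\Phi}
\def\bF{\bar\Phi}
\def\cB{{\cal B}}
\def\cF{{\cal F}}
\def\cJ{{\cal J}}
\def\cK{{\cal K}}
\def\cS{{\cal S}}
\def\cZ{{\cal Z}}
\def\p{\partial}

\begin{document}

\begin{center}
{\Large\bf Finiteness of the dressed ${\cal N}=4$ effective action\\[2mm]
in a supersymmetric gauge without infrared regulator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the usual superspace gauges, off-shell Green functions of super-Yang--Mills
theory have infrared divergences and the vector superfield renormalizes
nonlinearly. We remove both effects by imposing a local supersymmetric
Landau-type condition on the spinor connection. To all orders, the Green
functions of the superfields of the chiral representation then exist at
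nonexceptional Euclidean momenta without an infrared regulator. They obey
linear supersymmetry Ward identities and renormalize with one factor for each
superfield. In ${\cal N}=4$ theory the double-ghost vertex is finite and the
dressing functions are pure powers. All kernels of the effective action of
dressed superfields are exactly homogeneous functions of the momenta. The
exponent of the vector dressing function is calculated at one loop.
\end{abstract}

\section{Introduction}

Supersymmetry and the Slavnov--Taylor (ST) identity \cite{ST} leave little
freedom to the divergences of an effective action. In ${\cal N}=4$
super-Yang--Mills (SYM) theory the coupling does not run, so one may hope that
all the dependence on scales resides in the normalization of the fields.
Kondrashuk and Schmidt \cite{KS} argued that this happens for ${\cal N}=1$
superfields in the Landau gauge $\Db^2D^2V=D^2\Db^2V=0$. They convoluted the
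mean superfields with dressing functions taken from the propagators, and
concluded that the kernels of the dressed superfields contain neither an
ultraviolet (UV) nor an infrared (IR) scale.

There are two obstacles to such a statement, and both arise because $V$ is
dimensionless. The first is that $V$ renormalizes nonlinearly
\cite{PS82,JS}. At one loop, for any matter content, one has to substitute
\begin{equation}\label{nonlin}
V^a\to V^a+g^2y_0\,G^{abcd}V^bV^cV^d,\qquad
y_0=\frac{g^2}{360\pi^2}\,(2+3\xi)\ln\frac{\Lambda}{\mu}+\mbox{finite},
\end{equation}
where $G^{abcd}$ is the symmetrized trace of four adjoint generators
(Eqs.~(8) and (36) of Ref.~\cite{Kaz}). The logarithm survives in the Landau
gauge $\xi=0$, and a dressing linear in $V$ cannot absorb it. The statement of
Ref.~\cite{KS} therefore cannot hold literally for the prepotential. Current
multiloop calculations still carry an arbitrary function of $V$ for this
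reason \cite{Jum}.

The second obstacle is the $1/p^4$ propagator of the lowest component of $V$.
It is absent in the Feynman gauge at tree level but returns with the loop
corrections \cite{AGZ,Kovacs,Dine}. It can be countered by a nonlocal gauge
fixing tuned order by order \cite{AGZ}. It can also be regulated by a mass
that breaks supersymmetry and drops out of gauge invariant quantities
\cite{PS84}; the kernels in question, however, are not gauge invariant. The
Wess--Zumino gauge has neither difficulty, but its Green functions do not form
superfields \cite{MPW}, and the gluon and the gluino renormalize differently
\cite{Capri}. In the shadow gauges of Ref.~\cite{BBS} supersymmetry is still
nonlinear, and the Green functions depend on its parameters.

In this paper we give a gauge that has the advantages of both formalisms. The
gauge condition is
\begin{equation}\label{gauge}
\Db^2D^\a A_\a=0,\qquad A_\a=e^{-V}D_\a e^V ,
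\end{equation}
and we call it the connection gauge. The superfields $A_\a$, $\F$ and
$\Omega=e^{-V}\bF e^V$ of the chiral representation \cite{Book} are inert
under antichiral gauge transformations, and so is the condition
(\ref{gauge}). The antichiral half of the gauge freedom can thus be used to
remove the dimensionless component of $V$ algebraically, while the Green
functions of these superfields stay supersymmetric. The idea was suggested by
two-dimensional sigma models, in which invariant correlators are IR finite
although the elementary field is dimensionless \cite{ED}.

We prove three statements, to all orders of perturbation theory and for any
compact simple gauge group.

\medskip\noindent{\bf Statement 1.} {\it The theory can be renormalized in the
gauge (\ref{gauge}) so that the Green functions of $A_\a$, $\F$, $\Omega$, of
the ghost superfields and of their BRST variations exist at nonexceptional
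Euclidean momenta without an IR regulator. They satisfy the ST identity and
the linear Ward identities of ${\cal N}=1$ supersymmetry.}

\medskip\noindent{\bf Statement 2.} {\it These functions obey a
renormalization group equation with one anomalous dimension for each
superfield. No gauge parameter is generated, and there is no nonlinear
renormalization of these superfields.}

\medskip\noindent{\bf Statement 3.} {\it In ${\cal N}=4$ theory the ghost $c$
has zero anomalous dimension and the dressing functions are pure powers of the
momentum. All kernels of the effective action of the dressed superfields are
independent of the subtraction scale, and are homogeneous in the momenta with
canonical degree.}

\medskip
To our knowledge no local gauge with the properties in Statements 1 and 2 was
known. The proof does not assume an invariant regularization. It uses three
published results, stated below as (I), (II) and (III): massless power counting
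with the quantum action principle, the BRST cohomology of the Wess--Zumino
gauge, and the vanishing of the ${\cal N}=4$ beta function.

\section{ST identity in the connection gauge for ${\cal N}=4$ SYM}

We work in Euclidean space with weight $e^{-S}$, and treat all fields as
independent complex variables. Our conventions are
\begin{gather*}
\{D_\a,\Db_\da\}=\p_{\a\da},\qquad \Box=\det\p_{\a\da},\qquad
D^2=D_1D_2,\qquad \Db^2=\Db_2\Db_1,\\
\psi\cdot\chi=\varepsilon^{\a\beta}\psi_\a\chi_\beta=\psi_1\chi_2-\psi_2\chi_1,
\qquad \varepsilon_{12}=1 .
\end{gather*}
Then $\Db^2D^2=\Box$ on chiral superfields. The measures $d^6y$, $d^6\bar y$
and $d^8z$ stand for $d^4x\,D^2$, $d^4x\,\Db^2$ and $d^4x\,D^2\Db^2$. A
vertical bar means $\t=\bt=0$. Fields take values in the Lie algebra
$\mathfrak g$, with $[T_a,T_b]=f_{abc}T_c$ and
$f_{acd}f_{bcd}=C_2\delta_{ab}$. Brackets are graded, and contracted colour
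and flavour indices are suppressed.

The basic superfields are subject to
\begin{equation}\label{constr}
D_\a A_\beta+D_\beta A_\a+[A_\a,A_\beta]=0,\qquad
D_\a\Omega_i+[A_\a,\Omega_i]=0,\qquad \Db_\da\F^i=0,
\end{equation}
where $i=1,2,3$. With $W_\a=\Db^2A_\a$ the action is
\begin{equation}\label{action}
S=\frac1{g^2}\left[-\frac14\int d^6y\,W\cdot W-\int d^8z\,\Omega\F
+h\int d^6y\,P(\F)+h\int d^6\bar y\,P(\Omega)\right].
\end{equation}
Here $P(\F)\propto\varepsilon_{ijk}f_{abc}\F^{ia}\F^{jb}\F^{kc}$ is
normalized so that $h=1$ is the classical ${\cal N}=4$ theory. For the moment
$h$ is left free.

In the antichiral basis $D_\a=\p/\p\t^\a$. The first two constraints in
(\ref{constr}) determine the whole $\t$-dependence of $A_\a$ and $\Omega$ from
\[
X_\a=A_\a|_{\t=0},\qquad Y=\tfrac12D\cdot A|_{\t=0},\qquad
\bF=\Omega|_{\t=0}.
\]
These are arbitrary functions of $x$ and $\bt$, since the constraints are
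solved by
\begin{equation}\label{solve}
A_\a=e^{-U}D_\a e^U,\qquad \Omega=e^{-U}\bF e^U,\qquad
U=\t^\a X_\a+\t^2\t^1\,Y .
\end{equation}
In terms of the prepotential this is the antichiral gauge $V|_{\t=0}=0$. We
denote the components of $X_\a$, $Y$ and $\bF$ collectively by $u$, and take
them as integration variables. Since $U$ is at least linear in $\t$, both
$A_\a$ and $\Omega$ are polynomials in $u$.

Only the chiral gauge freedom is left. It needs a chiral ghost $c$, a chiral
antighost $b$ and a chiral multiplier $B$, with BRST transformations
\begin{gather*}
sA_\a=-D_\a c-[A_\a,c],\qquad s\F=-[c,\F],\qquad s\Omega=-[c,\Omega],\\
sc=-\tfrac12[c,c],\qquad sb=B,\qquad sB=0 .
\end{gather*}
Let $\delta=\e Q+\bar\e\bar Q$ be the ordinary supertranslation of
superfields, with constant commuting spinors as in Refs.~\cite{White,MPW}.
Both $s$ and $\delta$ preserve (\ref{constr}), and so induce local polynomial
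transformations of $u$. They anticommute, $s^2=0$, and $\delta^2$ is a pure
translation. Note that $\delta u$ is nonlinear, so supersymmetry of the
renormalized theory has to be proved.

We introduce unconstrained external superfields $K_\a$, $J_\a=sK_\a$, $\bar k$
and $\bar j=s\bar k$, chiral external superfields $k$ and $L$, and sources
$u^*$. The complete classical action is
\begin{equation}\label{Sigma}
\Sigma=S+s\int d^8z\,(\cK\cdot A+\bar k\,\Omega)
+\int d^6y\,(k\,s\F+L\,sc)+\int d^4x\,u^*(s+\delta)u ,
\end{equation}
where
\[
\cK_\a=K_\a+D_\a b,\qquad \cJ_\a=s\cK_\a=J_\a-D_\a B .
\]
Thus $J_\a$ and $\bar j$ are the sources of $A_\a$ and $\Omega$, and $B$
imposes (\ref{gauge}). Using the freedom to shift dimensions by a multiple of
the ghost number, we assign the following values to the lowest components:
\[
\begin{array}{c|cccccccccccc}
 &A&\F,\Omega&c&b&B&K&J&\bar k&\bar j&k&L&\e,\bar\e\\ \hline
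\mbox{dimension}&\frac12&1&\frac12&\frac12&1&1&\frac32&\frac12&1&\frac32&2&0\\
\mbox{ghost number}&0&0&1&-1&0&-1&0&-1&0&-1&-2&1
\end{array}
\]
The source $u^*$ has ghost number $-1$ and dimension $\frac72-\dim u$. Every
term of $\Sigma$ has dimension four in components, and $s+\delta$ raises the
dimension by $\frac12$.

Suppressing graded signs, the ST operator is
\begin{equation}\label{STop}
\cS(\G)=\int d^4x\left(\frac{\delta\G}{\delta u^*}\frac{\delta\G}{\delta u}
-u^*\delta^2u\right)
+\int d^6y\left(\frac{\delta\G}{\delta k}\frac{\delta\G}{\delta\F}
+\frac{\delta\G}{\delta L}\frac{\delta\G}{\delta c}\right)+(s'+\delta')\G .
\end{equation}
Here $s'$ is $s$ acting on $b,K,\bar k$, and $\delta'$ is $\delta$ acting on
everything except $u,u^*$. Both are linear operators. By construction
$\cS(\Sigma)=0$. Let $\cB_\G$ be the linearization of $\cS$ at $\G$, and put
$\cB=\cB_\Sigma$. On translation invariant functionals
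$\cB_\G\cS(\G)=0$ and $\cB^2=0$.

The action is also invariant under the compact group
$H={\rm Aut}(\mathfrak g)\times SU(3)\times U(1)_R$, which acts linearly.
Under the centre $Z_3$ of $SU(3)$ the superfields $\F,\bar k,\bar j$ have
charge $1$, and $\Omega,k$ have charge $-1$.

\section{Absence of off-shell IR divergence}\label{sec:IR}

Let $\chi_\a,a_{\a\da},\lambda_\a$ be the components of $X_\a$, let
$M,\zeta_\da,E$ be those of $Y$, and let $B_0,B_1,B_2$ be those of $B$. At the
linearized level $Y=D^2U$, and the gauge fixing term is
$2\int d^6y\,B\,\Db^2Y$. The components of $\Db^2Y$ are $E$, $\p\zeta$ and
$\Box M$. In the same approximation
\[
D_\beta W_\a|=\p_{\beta2}a_{\a1}-\p_{\beta1}a_{\a2}+\varepsilon_{\beta\a}E,
\qquad D^2W_\a=\Box A_\a-D_\a\Db^2Y .
\]
All terms of $\int d^6y\,W\cdot W$ that contain $E$ or $\p\zeta$ can be
absorbed by local shifts of $B_2$ and $B_1$, which respect dimensions. Up to
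the normalization of the $B_i$, the free gauge action becomes
\begin{equation}\label{free}
\int d^4x\left[\frac1{2g^2}\Big((\p_\mu a_\nu)^2-\lambda\cdot\Box\chi\Big)
+B_2E+B_1\cdot\p\zeta+B_0\Box M\right].
\end{equation}
The free ghost action is proportional to $\int d^6y\,b\Box c$, and the free
matter action is the usual one. Hence all propagators are of Klein--Gordon,
Weyl or auxiliary type, with no double poles. All quantum fields have
dimension at least $\frac12$. We can therefore use the standard results on
massless theories \cite{Low,PSbook}.

\medskip\noindent{\bf (I)} {\it Suppose that a massless theory has such
propagators, fields of positive dimension and vertices of dimension four. Then
its subtracted Green functions, including those with external sources,
converge at nonexceptional Euclidean momenta. Their only scale is the
subtraction scale $\mu$. The derivative of the one-particle irreducible
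functional $\G$ with respect to $\ln\mu$ or a coupling, and the breaking of a
Ward identity, are insertions $\Delta\cdot\G=\Delta+O(\hbar\Delta)$ of local
polynomials of the canonical dimension.}

\medskip
We shall need the counting behind (I). At nonexceptional momenta all external
vertices belong to one hard subgraph. A region in which the other lines are
soft has the degree of convergence
\begin{equation}\label{count}
\sum_{\substack{\text{soft lines ending on}\\ \text{the hard subgraph}}}
\dim(\text{field at that end})
+\sum_{\text{soft vertices}}\big(\dim(\text{vertex})-4\big).
\end{equation}
For an irreducible graph the first sum is at least $1$, and here the second
vanishes. The degree therefore stays positive even with one additional vertex
of dimension $\frac72$ inserted at zero momentum.

The linear properties of $\Sigma$ are maintained by the subtractions. The
functional $\G$ depends on $b,B,K,J$ only through $\cK$ and $\cJ$, as the
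Feynman rules do. Invariance under rotations and under $H$ is kept by
averaging the counterterms over these compact groups. It forbids all tadpoles.

\section{Supersymmetry of the counterterms}\label{sec:susy}

The identity $\cS(\G)=0$ alone does not make the Green functions
supersymmetric, since it holds in the Wess--Zumino gauge too. We must also
know that $\G$ does not depend on $\e,\bar\e$ at $u^*=0$. To control this, let
$m$ be the degree of a monomial in $\e,\bar\e$, and define
\[
\nu=m-(\text{number of factors }u^*).
\]
An inequality for $\nu$ of a functional refers to all its terms. The action
(\ref{Sigma}) has $\nu\le0$. Since $\e,\bar\e,u^*$ are external, $\nu$ is
additive over the vertices of a graph. Thus $\G$ has $\nu\le0$ provided that
the counterterms do.

Let $\cF_n$ be the space of integrated local polynomials in $\e,\bar\e,u,u^*$
and the components of $\F,c,k,L,\cK,\cJ,\bar k,\bar j$ which have ghost number
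$n$ and dimension $4+n/2$, and are invariant under rotations and $Z_3$. It is
finite-dimensional. Counterterms lie in $\cF_0$ and breakings of the ST
identity in $\cF_1$.

The operator $\cB$ is at most linear in $\e,\bar\e$. Its linear part
$\hat\delta$ is $\delta$ together with the dual action on $u^*$. It is
nilpotent and raises both $m$ and $\nu$ by one. The remainder of $\cB$
preserves $m$ and raises $\nu$ by at most one. The following lemma uses the
free-module idea familiar from supersymmetry cohomology \cite{Dixon}.

\medskip\noindent{\bf Lemma 1.} {\it Let $n=0$ or $n=-1$. Let $\Psi\in\cF_n$
have definite $m$ and definite $\nu>n$, and let $\hat\delta\Psi=0$. If $m>0$,
then $\Psi=\hat\delta\Xi$ with $\Xi\in\cF_{n-1}$. If $m=0$, then $n=-1$,
$\nu=0$, and $\Psi$ has the form}
\begin{equation}\label{Psi0}
\Psi_0=\int d^8z\,(\cK\cdot t_1A+\bar k\,t_2\Omega)
+\int d^6y\,(k\,t_3\F+L\,t_4c)
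\end{equation}
{\it with constant matrices $t_i$ in colour and flavour.}

\medskip\noindent{\it Proof.} If $m=0$ then $\nu\le0$, which forces $n=-1$,
$\nu=0$ and the absence of $u^*$. In general, writing $\#$ for the number of
factors from a given multiplet, every monomial of $\Psi$ has
\begin{equation}\label{neg}
\#c-\#\cK-\#\bar k-\#k-2\,\#L=n-\nu<0 .
\end{equation}
Call a monomial chiral if it is built from $\F,c,k,L$ only, and mixed
otherwise. By (\ref{neg}), a mixed monomial contains either a factor from an
unconstrained superfield, or a chiral factor together with a factor $u$ or
$u^*$.

The part of $\Psi$ with the fewest fields is annihilated by the linearized
$\hat\delta$. This operator preserves the number of factors from each
multiplet, where $(X,Y)$ counts as one multiplet. It is enough to remove this
part, for each multiplet content, by subtracting some $\hat\delta\Xi$ or some
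$\Psi_0$. What remains has more fields, and the process terminates.

{\it Mixed monomials.} The terms with the fewest derivatives are annihilated
by the derivative-free part of the linearized operator. We write it as
$\delta_0=\sum_{i=1}^4\e_iq_i$, where the $q_i$ generate a Grassmann algebra.
\begin{itemize}
\item On the components of an unconstrained superfield all four $q_i$ act
freely.
\item On the components of a chiral superfield the two $q_i$ coming from $Q$
act freely, and the other two act as zero.
\item On $u$ and $u^*$ the two $q_i$ coming from $\bar Q$ act freely, because
$X,Y,\bF$ are arbitrary functions of $\bt$.
\end{itemize}
The tensor product of a free module with any module is free. The tensor
product of a module of the second kind with one of the third kind is induced
from a free module over the $\bar Q$ subalgebra, and is free as well.
Derivatives modulo total derivatives only add a tensor factor, the polynomials
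in the momenta, on which the $q_i$ act trivially. Symmetrization over
identical fields selects a direct summand, and over a Grassmann algebra a
summand of a free module is free. Hence the mixed monomials form a free
module.

On a free module we have
\[
\Big\{\delta_0,\ \sum_i\frac{\p^2}{\p\e_i\,\p q_i}\Big\}=m+4-\deg_q .
\]
For $m>0$ the terms considered are thus $\delta_0\Xi$, where $\Xi$ can be
averaged over rotations. We subtract $\hat\delta\Xi$ and pass to terms with
more derivatives.

For $m=0$ the terms equal $q_1q_2q_3q_4\int d^4x\,\omega$, and we subtract the
complete invariant $Q^2\bar Q^2\int d^4x\,\omega$. Here $\omega$ is a
$Z_3$-neutral scalar of dimension $\frac32$ and ghost number $-1$. If it
contains $\bar k$, the charge can only be compensated by $\Omega|$. If it
contains $\cK|$, the other factor is $\chi=A|$. The one remaining possibility
is a single higher component of $\cK$, which gives a total derivative. We
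obtain the first two terms of (\ref{Psi0}).

{\it Chiral monomials.} The dimension is at most four, and
$\#\F=\#k$ modulo $3$. Together with (\ref{neg}) this leaves the contents $L$,
$LL$, $Lc$ and $k\F$. The first does not occur, because the components of $L$
have dimension at most three. The second requires two lowest components and
$m=4$, but no scalar can be made of commuting $\e,\bar\e$ alone.

In the last two cases $m=n+1$. Denote the components of the two multiplets by
$(\phi,\psi,F)$ and $(\phi',\psi',F')$. For $m=0$ the available monomials are
$\phi F'$, $\phi'F$ and $\psi\cdot\psi'$. Their only invariant combination is
the chiral integral, which gives the last two terms of (\ref{Psi0}). For $m=1$
the available monomials are
\[
(\e\psi)F',\qquad (\e\psi')F,\qquad \bar\e\,\p\phi\,\psi',\qquad
\bar\e\,\p\phi'\,\psi .
\]
The first two are removed by subtracting multiples of $\delta\int\phi F'$ and
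$\delta\int\phi'F$. The variations of the last two contain the independent
terms $(\bar\e\,\p\phi\,\e)F'$ and $(\bar\e\,\p\phi'\e)F$ respectively, so
their coefficients must then vanish. This proves the lemma.

\medskip\noindent{\bf Lemma 2.} {\it Let $n=0$ or $n=-1$, let $\Psi\in\cF_n$,
and let $\cB\Psi$ have $\nu\le n+1$. Then}
\[
\Psi=\Psi_0+\Psi'+\cB\,\Xi ,
\]
{\it where $\Psi'$ has $\nu\le n$. The term $\Psi_0$ is absent for $n=0$ and
has the form (\ref{Psi0}) for $n=-1$. The largest value of $\nu$ in $\Xi$ is
smaller than that in $\Psi$.}

\medskip\noindent{\it Proof.} Suppose $\Psi$ has terms with $\nu>n$. Take
those with the largest $\nu$, and among them those with the largest $m$. Call
their sum $\Psi_{\nu,m}$. The part of $\cB\Psi$ of degree $(\nu+1,m+1)$ is
$\hat\delta\Psi_{\nu,m}$, and it vanishes by hypothesis. If $m>0$, Lemma 1
gives $\Psi_{\nu,m}=\hat\delta\Xi$ with $\Xi$ of degree $(\nu-1,m-1)$.
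Subtracting $\cB\Xi$ replaces $\Psi_{\nu,m}$ by terms with smaller $m$ and no
larger $\nu$. After finitely many steps either no term with $\nu>n$ is left,
or we reach $m=0$. In the latter case Lemma 1 identifies the remaining term as
$\Psi_0$. This proves the lemma.

\section{Renormalization of UV divergence}\label{sec:UV}

The second input is the cohomology found in Ref.~\cite{MPW}, Eqs.~(3.29) and
(3.42), and treated in the space of all local functionals in
Ref.~\cite{Brandt}.

\medskip\noindent{\bf (II)} {\it Consider a massless renormalizable
${\cal N}=1$ theory with simple gauge group in the Wess--Zumino gauge, with
supersymmetry included in the ST operator. The nontrivial invariant
counterterms are spanned by the derivatives of the action with respect to the
gauge and Yukawa couplings. The only nontrivial anomaly is the supersymmetric
extension of the Adler--Bardeen anomaly, which is linear in the symmetric
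invariant tensor $d_{abc}$.}

\medskip
This result applies to $\cB$, because local cohomology is unchanged when
trivial pairs and generalized auxiliary fields are eliminated \cite{BBH}. The
sources $(\cK,\cJ)$ and $(\bar k,\bar j)$ are trivial pairs. The variations of
$\chi$ and $M$ begin with the two upper components of $c$, without
derivatives. These fields and their sources can therefore be eliminated
algebraically. At $\chi=M=0$ the field $U$ is the Wess--Zumino prepotential.
The elimination commutes with $H$.

\medskip\noindent{\it Proof of Statement 1.} Suppose that $\cS(\G)=0$ holds
below order $\hbar^r$ with counterterms that have $\nu\le0$. By (I),
\[
\cS(\G)=\hbar^r\Delta+O(\hbar^{r+1}),\qquad \Delta\in\cF_1,\qquad
\cB\Delta=0 .
\]
The breaking $\Delta$ is $H$-invariant, and (\ref{STop}) shows that it has
$\nu\le1$. The group $H$ contains the Chevalley involution, which acts as $-1$
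on a Cartan subalgebra and hence reverses the sign of $d_{abc}$. The anomaly
in (II) is thus absent, and $\Delta=\cB\Psi$ with $\Psi\in\cF_0$. By Lemma 2
we may take $\Psi$ with $\nu\le0$, and then average it over $H$. The
counterterm $-\hbar^r\Psi$ restores the identity at order $\hbar^r$. By
induction,
\begin{equation}\label{STq}
\cS(\G)=0,\qquad \G\ \text{has}\ \nu\le0 .
\end{equation}

Let $\cZ$ be the generating functional of connected functions, with sources
$j,\eta,\rho,\tau$ for $\F,c,b,B$. In it we set $u^*$ and the sources of $u$
to zero. The superfields $A_\a$ and $\Omega$ are still generated by $J_\a$ and
$\bar j$. In terms of $\G$ this means
\begin{equation}\label{surface}
u^*=0,\qquad \delta\G/\delta u=0 .
\end{equation}
On this surface the first integral in (\ref{STop}) vanishes, and by
(\ref{STq}) $\G$ does not depend on $\e,\bar\e$. The identity splits in two.
Its $\e$-independent part is the ordinary ST identity. Its part linear in
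$\e,\bar\e$ is $\delta'\G=0$, which says that $\cZ$ is invariant under linear
supertranslations of its arguments. Existence of the Green functions was shown
in Section~\ref{sec:IR}. This proves Statement 1.

\medskip\noindent{\it Proof of Statement 2.} The insertion $\mu\p_\mu\G$ is
$H$-invariant, has $\nu\le0$ and is annihilated by $\cB_\G$. By (II), the
lowest order of any insertion in $\cF_0$ with these properties is a
combination of $\p_g\Sigma$, $\p_h\Sigma$ and some $\cB\Psi$. Here $\cB\Psi$
has $\nu\le0$, so by Lemma 2 we may take $\Psi=\Psi_0+\Psi'$ with $\Psi'$ of
degree $\nu\le-1$. After averaging over $H$ the matrices $t_i$ are numbers.
Let $N$ denote a counting operator. Then $\cB\Psi_0$ is a combination of
$N_1\Sigma,\dots,N_4\Sigma$, where
\begin{align*}
N_1&=N_K+N_J+N_b+N_B,& N_2&=N_{\bar k}+N_{\bar j},\\
N_3&=N_k-N_\F,& N_4&=N_L-N_c .
\end{align*}
The insertions $\p_g\G$, $\p_h\G$, $N_i\G$ and $\cB_\G(\Psi'\cdot\G)$ extend
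these classical terms, and they have the three properties listed above.
Subtracting them order by order, we obtain
\begin{equation}\label{CSG}
\big({\cal D}+\gamma_AN_1+\gamma_\Omega N_2+\gamma_\F N_3+\gamma_cN_4\big)\G
=\cB_\G(\Psi'\cdot\G),
\end{equation}
where ${\cal D}=\mu\p_\mu+\beta_g\p_g+\beta_h\p_h$. The coefficients are
dimensionless and hence independent of $\mu$.

Every term of a functional with $\nu\le-1$ contains $u^*$. Therefore
\begin{equation}\label{red}
\cB_\G(\Psi'\cdot\G)\Big|_{u^*=0}
=\int d^4x\,\frac{\delta\G}{\delta u}\,
\frac{\delta(\Psi'\cdot\G)}{\delta u^*}\bigg|_{u^*=0}.
\end{equation}
This term describes all redefinitions of the integration variables $u$, linear
or not, and it vanishes on the surface (\ref{surface}). The Legendre transform
of (\ref{CSG}) is then
\begin{multline}\label{CSZ}
\big[{\cal D}+\gamma_A(N_J+N_K-N_\rho-N_\tau)
+\gamma_\Omega(N_{\bar j}+N_{\bar k})\\
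+\gamma_\F(N_j+N_k)+\gamma_c(N_\eta+N_L)\big]\cZ=0 .
\end{multline}
This proves Statement 2.

\medskip
The last input concerns the beta functions.

\medskip\noindent{\bf (III)} {\it In the Wess--Zumino gauge the beta function
of ${\cal N}=4$ SYM vanishes to all orders} \cite{SW,White,BBS}. {\it A change
of subtraction scheme, or of a parameter in a power-counting renormalizable
gauge fixing, changes the beta functions only by a reparametrization of the
couplings} \cite{KZ}.

\medskip
The connection gauge is joined to the Wess--Zumino gauge by such a parameter.
Indeed, the bilinear part of our gauge fermion $f_1=\int d^8z\,Db\cdot A$
pairs the components of $b$ with $E$, $\p\zeta$ and $\Box M$. These differ
from $\p_\mu a_\mu$, $\Box\chi$ and $\Box M$ by linearized gauge invariants.
Let $f_0$ be the bilinear gauge fermion made with the latter expressions. It
imposes $\p_\mu a_\mu=\chi=M=0$. For the family
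$\kappa f_1+(1-\kappa)f_0$ the free Faddeev--Popov operator does not depend on
$\kappa$. The free action is therefore nondegenerate for all $\kappa$, the
propagators are polynomial in $\kappa$, and the power counting is unchanged.
Hence there is a formal series $h(g)=1+O(g^2)$ on which
\begin{equation}\label{line}
\beta_g=\beta_h=0 .
\end{equation}
This line is the ${\cal N}=4$ theory, and we restrict to it from now on.

\section{The double-ghost $Lcc$ correlator}\label{sec:Lcc}

In the ordinary Landau gauge, and in its linear superspace version, the
nonrenormalization of $c$ follows from the integrated ghost equation
\cite{BPS}; see Ref.~\cite{Step} for a related theorem. We did not impose that
equation on the counterterms, so we derive the part of it that we need.

Let $I^a=\int d^6y\,\delta\G/\delta c^a$ be the response of $\G$ to a constant
shift of $c$. It is an insertion of an element of $\cF_{-1}$, of dimension
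$\frac72$, and it exists by (\ref{count}). It has $\nu\le0$. Differentiating
(\ref{STq}) gives $\cB_\G I^a=0$.

Consider all insertions $I$ in $\cF_{-1}$ for which both $I$ and $\cB_\G I$
have $\nu\le0$. By Lemma 2 the lowest order of such an insertion is
$\Psi_0+\Psi'+\cB\Xi$, where $\Psi'$ and $\Xi$ have $\nu\le-1$. These terms
are the classical limits of
\begin{gather}
\int d^8z\,\cK_\a t_1\frac{\delta\G}{\delta J_\a},\qquad
\int d^8z\,\bar k\,t_2\frac{\delta\G}{\delta\bar j},\qquad
\int d^6y\,k\,t_3\F,\qquad \int d^6y\,L\,t_4c,\nonumber\\
\Psi'\cdot\G,\qquad \cB_\G(\Xi\cdot\G).\label{basis}
\end{gather}
Each of them belongs to the class considered. The first two have the form
$T\G$, with a linear operator $T$ that anticommutes with $\delta'$. Applying
$T$ to (\ref{STq}) gives $\cB_\G T\G=\pm\{T,s'\}\G$, which has $\nu\le0$. The
next two are $\delta'$-invariant and contain neither $u$ nor $u^*$. For the
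last two it is enough that $\cB_\G$ is nilpotent and raises $\nu$ by at most
one. By induction in $\hbar$, $I^a$ is a combination of the insertions
(\ref{basis}) with $\mu$-independent coefficients.

Now take the part of $I^a$ with one $L$, one $c$ and no other argument. Only
the fourth and the last insertion could contribute. The last has the form
(\ref{red}). There $\delta\G/\delta u$ has ghost number zero and no constant
term, so it has no term made of $L$, of $c$ or of $Lc$. Only the fourth
insertion is left. Thus the $Lcc$ vertex with one constant ghost is a constant
tensor, independent of the momentum and of $\mu$. It is nonzero at tree level.

Next take the $Lcc$ part of (\ref{CSG}). Both factors in (\ref{red}) have
ghost number zero, so one of them would have to be a tadpole. The right-hand
side therefore vanishes, and on the line (\ref{line}) we have
$(\mu\p_\mu-\gamma_c)\G_{Lcc}=0$. Making one ghost constant, we conclude that
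\begin{equation}\label{gc}
\gamma_c=0 .
\end{equation}
It follows that $\G_{Lcc}$ is independent of $\mu$ at all nonexceptional
momenta, without any dressing.

\section{Effective action of dressed mean superfields}

To obtain a manifestly supersymmetric effective action, we set $\tau=0$ in
$\cZ$ and restrict $J_\a$ and $\bar j$ to be chiral. They then couple to $W_\a$
and $\Db^2\Omega$. The tree propagators $\langle WW\rangle$,
$\langle\F\,\Db^2\Omega\rangle$ and $\langle c\,b\rangle$ are multiples of the
chiral delta function, the last with a factor $\Box^{-1}$. They are
invertible, so the Legendre transform $\G_{\rm eff}$ of $\cZ$ with respect to
$J,\bar j,j,\eta,\rho$ exists as a formal series. Its kernels are finite sums
of products of connected functions and inverse propagators. By Statement 1
they are supersymmetric and exist at nonexceptional momenta.

We express $\G_{\rm eff}$ through the mean superfields
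\begin{equation}\label{mean}
{\bf V}=-\Box^{-1}D\cdot\langle W\rangle,\qquad
\bar{\bf\Phi}=\Box^{-1}D^2\langle\Db^2\Omega\rangle .
\end{equation}
One has $D^2{\bf V}=\Db^2{\bf V}=0$ and
$\Db^2D_\a{\bf V}=\langle W_\a\rangle$. At the linearized level ${\bf V}$ is
the transverse prepotential and $\bar{\bf\Phi}$ is $\bF$. These variables
replace the ones used in Ref.~\cite{KS}.

By supersymmetry, the propagator of two chiral scalar superfields is its tree
value times a function of $p^2$. We define three dressing functions, each
equal to $1+O(g^2)$, by
\[
\frac{\langle c\,b\rangle}{\langle c\,b\rangle_{\rm tree}}=\frac1{G_A},\qquad
\frac{\langle\F\,\Db^2\Omega\rangle}{\langle\F\,\Db^2\Omega\rangle_{\rm tree}}
=G_\F G_\Omega,\qquad
\frac{\langle F\phi\phi\rangle}{\langle F\phi\phi\rangle_{\rm tree}}=G_\F^3 .
\]
Here $\phi$ and $F$ are the lowest and the highest component of $\F$, and the
last ratio is taken at $p_1^2=p_2^2=p_3^2=p^2$. It is needed because the gauge
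treats $\F$ and $\Omega$ differently. Equations (\ref{CSZ}), (\ref{line}) and
(\ref{gc}), with dimensional analysis, give
\begin{equation}\label{power}
G_x(p^2)=C_x(g)\,(p^2/\mu^2)^{\gamma_x/2},\qquad x=A,\ \F,\ \Omega .
\end{equation}
As in Ref.~\cite{KS}, the gauge sector is dressed by the ghost function:
\begin{gather*}
\tilde V=G_A^{-1}{\bf V},\qquad \tilde K=G_AK,\qquad \tilde b=G_Ab,\\
\tilde\F=G_\F^{-1}\F,\qquad \tilde k=G_\F k,\qquad
\tilde{\bF}=G_\Omega^{-1}\bar{\bf\Phi},\qquad
\tilde{\bar k}=G_\Omega\bar k .
\end{gather*}
The superfields $c$ and $L$ are not dressed.

At fixed dressed superfields, (\ref{power}) gives
${\bf V}\propto\mu^{-\gamma_A}$, $K\propto\mu^{\gamma_A}$, and so on. Hence
\begin{multline*}
\mu\frac{d\G_{\rm eff}}{d\mu}\bigg|_{\rm dressed}
=\big[\mu\p_\mu+\gamma_A(N_K+N_b-N_{\bf V})\\
+\gamma_\Omega(N_{\bar k}-N_{\bar{\bf\Phi}})
+\gamma_\F(N_k-N_\F)\big]\G_{\rm eff}=0 .
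\end{multline*}
The last equality is the Legendre transform of (\ref{CSZ}). Since $\mu$ is the
only scale, every component kernel of the dressed superfields obeys
\begin{equation}
\tilde\G(\kappa p_1,\dots,\kappa p_r)=\kappa^{d}\,\tilde\G(p_1,\dots,p_r),
\qquad \kappa>0,
\end{equation}
where $d$ is its canonical dimension. This completes the proof of Statement 3.
The same argument applies to the connected functions of the full superfields
$G_A^{-1}A_\a$ and $G_\Omega^{-1}\Omega$, with no restriction on their
sources.

\section{Two-point Green functions at one loop}

We now show that the dressing is not trivial. In the linearized gauge
(\ref{gauge}) one has $A_\a=\Box^{-1}D^2W_\a$, and the action is Gaussian in
the chiral spinor $W_\a$. The tree propagators are
\begin{equation}\label{prop}
\langle W^a_\a W^b_\beta\rangle
=2g^2\delta^{ab}\varepsilon_{\a\beta}\,\Db^2\delta^8(z_{12}),\qquad
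\langle A^a_\a A^b_\beta\rangle
=2g^2\delta^{ab}\varepsilon_{\a\beta}\,\frac{D^2}{\Box}\,\delta^8(z_{12}).
\end{equation}
The Faddeev--Popov operator is $2\Box(1+R)$, where
\[
R\,\Lambda=(2\Box)^{-1}\Db^2D\cdot[A,\Lambda].
\]
At one loop $G_A=1-\langle R^2\rangle$. For chiral $\Lambda$ the gauge
condition lets us write the inner factor as
$R\Lambda=-(2\Box)^{-1}\Db^2\varepsilon^{\gamma\delta}[A_\delta,D_\gamma\Lambda]$.
We contract the two connections with (\ref{prop}), and use
$({\rm ad}\,T_a)^2=-C_2$ and
$[\Db^2\delta^4(\t_{12})][D^2\delta^4(\t_{12})]=\delta^4(\t_{12})$. This gives
\[
\langle R^2\rangle\Lambda=g^2C_2\,{\cal I}(p)\,(2\Box)^{-1}\Db^2D\cdot D\Lambda
=g^2C_2\,{\cal I}(p)\,\Lambda ,
\]
where the subtracted integral is
\[
{\cal I}(p)=\int\frac{d^4q}{(2\pi)^4}\frac1{q^2(q+p)^2}
=\frac1{16\pi^2}\ln\frac{\mu^2}{p^2}+{\rm const}.
\]
It has no IR divergence. In the linear Landau gauge the ghost function
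contains $\int d^4q/q^4$ at this order \cite{Kaz}. Comparison with
(\ref{power}) yields
\begin{equation}\label{gamma}
G_A=1-g^2C_2\,{\cal I}(p)+O(g^4),\qquad
\gamma_A=\frac{g^2C_2}{8\pi^2}+O(g^4).
\end{equation}

Statement 3 now predicts that the logarithm in
$\langle WW\rangle/\langle WW\rangle_{\rm tree}$ is that of $G_A^2$. We check
this by a formal change of variables in the spirit of the Nicolai map
\cite{Nicolai}. The check is not part of the proof.

Take $W_\a$ and $\Db^2D\cdot A$ as integration variables. The gauge action is
then Gaussian, and the one-loop correction comes from determinants only. Split
$v=e^{-U}de^U$ into a covariantly antichiral part, which does not change
$A_\a$, and a part $v'$ with no antichiral projection. The Jacobian of this
splitting cancels the determinant of one adjoint chiral multiplet. The passage
from $v'$ to the new variables, together with the ghosts, gives the factor
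\[
\frac{{\rm sdet}(1+R)}{{\rm sdet}(1+R+R')},\qquad
R'v=-\Box^{-1}D\cdot\Db^2[A,v].
\]
The term of its logarithm quadratic in $A$ is
\[
\tfrac12{\rm Str}\,(R'^2+2R'R)=\tfrac12\varepsilon^{\a\beta}
\varepsilon^{\gamma\delta}\,{\rm Str}\left(\Box^{-1}D_\a\Db^2A_\beta\,
\Box^{-1}[D_\gamma,\Db^2]A_\delta\right).
\]
It vanishes because only one $D$ remains in the loop. We are left with $3-1=2$
adjoint chiral multiplets, each of which multiplies the $W\cdot W$ term by
$1+g^2C_2{\cal I}(p)$. The propagator is thus multiplied by
$1-2g^2C_2{\cal I}(p)$, in agreement with (\ref{gamma}).

\section{Conclusion}

The scale independence of the dressed ${\cal N}=4$ effective action proposed
in Ref.~\cite{KS} holds to all orders once the gauge condition and the mean
field are built from the spinor connection. In this gauge there is no IR scale
to remove, and the divergence (\ref{nonlin}) has no counterpart.

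Statements 1 and 2 do not depend on extended supersymmetry. The lemmas use only
the $Z_3$ symmetry, which every cubic superpotential has. Their proofs, and
those of the two statements, therefore carry over to any massless
renormalizable ${\cal N}=1$ theory with simple gauge group in which a charge
conjugation excludes the gauge anomaly. Pure SYM theory and massless
supersymmetric QCD are examples. In general $\gamma_\F$ and $\gamma_\Omega$
become matrices, and the beta functions remain in (\ref{CSZ}).

The results are perturbative and concern nonexceptional Euclidean momenta, so
they do not affect on-shell IR divergences. Supersymmetry holds for the
complete Green functions, not for separate component graphs. The condition
(\ref{gauge}) is not invariant under special conformal transformations.
Accordingly we have established invariance of the dressed kernels under
dilatations, and make no claim about the full conformal group.

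\end{document}
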